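# A short proof that Maker wins the random-turn Hamiltonicity game efficiently

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferber, Krivelevich and Kronenberg proved that for $p\ge C\ln n/n$, Maker has a polynomial-time randomized strategy that wins the $p$-random-turn Hamiltonicity game on $K_n$ with high probability. We give a short, self-contained proof that uses no Box game, expanders or boosters. Maker simply plays to maximize the chance that a fixed algorithm finds a Hamilton cycle in a random completion of the position. The same argument gives the other four theorems of their paper. Combined with classical results on random graphs, it also gives efficient strategies at the sharp thresholds.

## 1. Introduction

In a *$p$-random-turn game*, Maker and Breaker claim the elements of a board $X$ of size $N$, one per turn. Before each turn an independent coin is tossed: Maker moves with probability $p$, and Breaker moves otherwise. We let play continue for all $N$ turns, which does not affect the winner. In the *Hamiltonicity game*, $X=E(K_n)$, and Maker wins if his edges contain a Hamilton cycle.

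A strategy is *efficient* if it computes each move in time polynomial in $N$. We count an arithmetic operation, or a random choice with given probabilities, as one step. All guarantees hold against every strategy of the opponent, efficient or not. "W.h.p." means with probability tending to 1 as $n\to\infty$.

**Theorem 1.** *If $n$ is sufficiently large and $p\ge 100\ln n/n$, then Maker has an efficient randomized strategy that wins the $p$-random-turn Hamiltonicity game with probability at least $1-4/n$.*

### Previous work

Peres, Schramm, Sheffield and Wilson [6] showed that the value of a random-turn game equals its expected payoff under random play. For Hex, they also observed that nearly optimal moves can be found by sampling random completions of the position.

Ferber, Krivelevich and Kronenberg [4] proved Theorem 1 with winning probability $1-o(1)$ and a sufficiently large constant in place of 100. Their proof takes the constant to be 160, and I know of no other proof. It analyses a doubly biased Box game, simulates that game in the random-turn setting, and uses the simulation to give Maker random edges at every vertex. It then shows that these edges form an expander, connects the components, and completes a cycle using Pósa's lemma on boosters.

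### What is new

Sampling does not apply directly to Hamiltonicity, because deciding who has won a completed position is NP-hard. Algorithms designed for $G(n,p)$ come with no guarantee on positions shaped by an adversary.

Our observation is that one can *take the success probability of such an algorithm as the payoff*. This payoff need not be monotone, but the sampling argument does not need monotonicity (Lemma 2). The algorithm then has to be analysed only at the empty position, where there is no adversary.

The algorithm we use (Lemma 3) is a version of that of Angluin and Valiant [1], based on Pósa's rotations [7]. Its analysis is a variant of the coupon-collector argument in [5, §5.6]. We claim no novelty for this part, but we prove it in full.

Sections 2 and 3 form the whole proof of Theorem 1 and rely on no outside result. Section 4 derives the other four theorems of [4]. Section 5 improves the Hamiltonicity and connectivity results of [4] to the sharp thresholds, and is the only place where we quote other theorems.

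The simplicity has a cost. Our running time is a much larger polynomial than that in [4], and we do not show that Maker wins early, as the strategy in [4] does. Neither feature is part of the theorem stated there.

## 2. From tests to strategies

A *test* is a polynomial-time algorithm, possibly randomized, that accepts or rejects a subset of $X$. Let $X_p$ contain each element of $X$ independently with probability $p$.

**Lemma 2.** *Suppose a test accepts $X_p$ with probability $\alpha$. Then each player has an efficient randomized strategy under which the test accepts Maker's final set with probability at least $\alpha-1/N$.*

**Proof.** We argue for Maker. For Breaker, exchange the two players and exchange $p$ with $1-p$ in the strategy and its analysis.

Let $f(S)$ be the probability that the test accepts $S$. A *random completion* of a position consists of Maker's elements together with each free element independently with probability $p$. The *value* $\Phi$ of the position is the expectation of $f$ on a random completion. The initial value is $\alpha$, and the final value is $f$ of Maker's final set.

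For a free element $x$, let $\Phi_x^+$ and $\Phi_x^-$ be the values after $x$ is claimed by Maker and by Breaker, respectively. Conditioning on whether $x$ lies in the completion gives
$$\Phi=p\,\Phi_x^+ +(1-p)\,\Phi_x^-\qquad\text{for every free }x. \tag{1}$$

On his turn, Maker estimates each $\Phi_x^+$ by running the test on $N^6$ independent random completions of the corresponding position and taking the fraction accepted. He claims an element with the largest estimate. This strategy is efficient.

Fix the play so far and put $a=\max_x\Phi_x^+$. Each estimate is unbiased and has variance at most $N^{-6}$, so its expected absolute error is at most $N^{-3}$. If Maker moves, the new value falls short of $a$ by at most the sum of all the absolute errors. Its expectation is therefore at least $a-N^{-2}$. If Breaker moves and claims any element $y$, then (1) gives
$$(1-p)\,\Phi_y^-=\Phi-p\,\Phi_y^+\ge\Phi-pa.$$
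Hence the expected value after the turn is at least
$$p(a-N^{-2})+(\Phi-pa)\ \ge\ \Phi-N^{-2}.$$
Summing over the $N$ turns proves the lemma. ∎

## 3. A test for Hamiltonicity

**Lemma 3.** *For sufficiently large $n$ and $p\ge100\ln n/n$, there is a test that accepts only Hamiltonian graphs and accepts $G(n,p)$ with probability at least $1-3/n$.*

**Proof.** Put $\ell=\lceil\ln n\rceil$ and $K=20\ell$, and let $G$ be the input graph.

*The test.* Independently replace each edge $uv$ of $G$ by the arc $u\to v$ alone, the arc $v\to u$ alone, both arcs, or neither, with respective probabilities
$$\tfrac12-\tfrac p4,\qquad \tfrac12-\tfrac p4,\qquad \tfrac p4,\qquad \tfrac p4.$$
Reject if some out-degree is less than $K$. Otherwise give each vertex a uniformly random ordered list of $K$ distinct out-neighbours.

Now grow a path $v_1\dots v_m$, starting from a single fixed vertex $v_1$. Call $v_m$ the *head*. Whenever the head has no unread entry left in its list, reject. Otherwise perform a *step*: the head reads the next entry $w$ of its list, and we apply the first rule below that fits.

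1. If $m=n$ and $v_1$ is among the entries the head has read so far, accept.
2. If $w$ is not on the path, append it. The new head is $w$.
3. If $w=v_i$, replace the path by $v_1\dots v_i\,v_m v_{m-1}\dots v_{i+1}$. The new head is $v_{i+1}$.

There are at most $nK$ steps. The path always lies in $G$, and on acceptance the edge $v_nv_1$ of $G$ closes it into a Hamilton cycle.

*The lists are independent and uniform.* Let $G\sim G(n,p)$. A given pair of vertices receives both arcs with probability $(p/2)^2$, and each arc alone with probability $(p/2)(1-p/2)$. Thus all arcs appear independently with probability $p/2$. By Markov's inequality, an out-degree $d$ satisfies
$$\mathbb P(d<K)\le 2^K\,\mathbb E\,2^{-d}=2^K(1-p/4)^{n-1}=O(n^{14}\cdot n^{-24}).$$
So all out-degrees are at least $K$ with probability $1-O(n^{-9})$. Condition on this event. The lists are then independent, and by symmetry each is a uniformly random sequence of $K$ distinct vertices other than its owner.

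Reveal entries only as they are read. Given all earlier steps, $w$ is uniform among the vertices, other than the head, that the head has not yet read. There are between $n/2$ and $n$ such vertices.

*The search is unlikely to last long.* A vertex off the path has never been read, so each step adds it with conditional probability at least $1/n$. The probability that $2n\ell$ steps are performed and the path is still not spanning is therefore at most
$$n(1-1/n)^{2n\ell}\le 1/n.$$
Once the path is spanning, each step accepts with conditional probability at least $1/n$: either the head has already read $v_1$, or $v_1$ is a possible value of $w$. So the probability that $n\ell$ further steps are performed without acceptance is at most $(1-1/n)^{n\ell}\le1/n$. In total, the probability of performing $3n\ell$ steps without accepting is at most $2/n$.

*The lists are unlikely to run out sooner.* If the search rejects after fewer than $3n\ell$ steps, then some vertex was the new head in at least $K$ of those steps. In rules 2 and 3, different values of $w$ give different new heads. Hence each step makes a given vertex the new head with conditional probability at most $2/n$. A union bound over the vertex and the $K$ steps shows that such a rejection has probability at most
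$$n\binom{3n\ell}{K}\Big(\frac2n\Big)^{K}\le n\Big(\frac{3e}{10}\Big)^{20\ell}\le n^{-3},$$
where we used $3e/10<e^{-1/5}$.

Altogether, the test rejects with probability at most $O(n^{-9})+2/n+n^{-3}\le 3/n$. ∎

**Proof of Theorem 1.** Maker applies Lemma 2 to the test of Lemma 3. His final graph is accepted, and is therefore Hamiltonian, with probability at least $1-3/n-1/\binom n2\ge1-4/n$. ∎

## 4. The other theorems of Ferber, Krivelevich and Kronenberg

In the *Box game*, the board consists of $n$ disjoint boxes of sizes $a_1,\dots,a_n$. BoxBreaker moves with probability $p$ and wins if he claims an element of every box. Otherwise BoxMaker wins. Thus BoxBreaker has the role of Maker in our notation.

**Theorem 4** ([4]). *Fix an integer $k\ge1$ and $\varepsilon>0$. In each case below, the named player has an efficient strategy that succeeds w.h.p. In (b)–(d) the strategy is deterministic.*

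- *(a) If $p\ge3(k+1)\ln n/n$, Maker builds a spanning $k$-vertex-connected subgraph of $K_n$.*
- *(b) If $p>0$ and all $a_i\ge(1+\varepsilon)\ln n/p$, BoxBreaker wins the Box game.*
- *(c) If $0<p<1$ and all $a_i\le(1-\varepsilon)\ln n/(-\ln(1-p))$, BoxMaker wins the Box game.*
- *(d) If $p\le(1-\varepsilon)\ln n/n$, Breaker, playing on $E(K_n)$, isolates a vertex in Maker's graph.*

**Proof of (a).** We can test $k$-connectivity in polynomial time by deleting each set of fewer than $k$ vertices in turn. By Lemma 2, it suffices to show that $G(n,p)$ is w.h.p. $k$-connected.

If it is not, then deleting some set of fewer than $k$ vertices leaves a component of size $s\le n/2$. This component has no edges to the other remaining vertices, which number at least $n/3$ for large $n$. The probability of this is at most
$$kn^{k-1}\sum_{s\ge1}n^se^{-psn/3}\le kn^{k-1}\sum_{s\ge1}n^{-ks}=O(1/n).\qquad ∎$$

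For (b)–(d) we compute values exactly instead of sampling. The proof of Lemma 2 then has no error term and works for every function $f:2^X\to\mathbb R$. Applied to $f$ and to $-f$, it gives the following statement, where $S$ is Maker's final set.

> $(*)$ A player who always moves to a position of largest value ensures $\mathbb Ef(S)\ge\mathbb Ef(X_p)$. A player who always moves to a position of smallest value ensures $\mathbb Ef(S)\le\mathbb Ef(X_p)$.

**Proof of (b) and (c).** Let $f(S)=1$ if $S$ meets every box, and $f(S)=0$ otherwise. The value of a position is
$$\prod_i\big(1-(1-p)^{c_i}\big),$$
where $i$ runs over the boxes BoxBreaker has not touched and $c_i$ is the number of free elements in box $i$. This is efficiently computable.

In (b), each $(1-p)^{a_i}\le n^{-1-\varepsilon}$, so the initial value is at least $1-n^{-\varepsilon}$. In (c), each $(1-p)^{a_i}\ge n^{-1+\varepsilon}$, so the initial value is at most $\exp(-n^{\varepsilon})$. Both claims now follow from $(*)$. ∎

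**Proof of (d).** Let $Y$ count the isolated vertices of a graph. Its mean in $G(n,p)$ is $\mu=n(1-p)^{n-1}\ge n^{\varepsilon-o(1)}$. Put $f=(1-Y/\mu)^2$.

Expanding the square writes $f$ as a linear combination of $1$ and $O(n^2)$ indicators, each saying that one or two given vertices are isolated. In a random completion, such an event has probability $0$ if Maker already has an edge at those vertices. Otherwise it has probability $(1-p)^c$, where $c$ is the number of free edges meeting them. So values are efficiently computable.

In $G(n,p)$ we have
$$\mathbb EY^2=\mu+n(n-1)(1-p)^{2n-3}\le\mu+\frac{\mu^2}{1-p}.$$
The initial value is therefore at most $1/\mu+p/(1-p)=o(1)$, and by $(*)$ Breaker can ensure $\mathbb Ef(S)=o(1)$. Since $f\ge0$ always and $f=1$ when $Y=0$, Maker's final graph w.h.p. has an isolated vertex. ∎

## 5. Sharp thresholds

Lemma 2 works with any test, so stronger results on random graphs give stronger results on games. We quote two classical theorems, in their standard $G(n,p)$ form.

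- **Bollobás, Fenner and Frieze [2].** There is a polynomial-time algorithm that w.h.p. finds a Hamilton cycle in $G(n,p)$ whenever $np-\ln n-\ln\ln n\to+\infty$.
- **Erdős and Rényi [3].** For fixed $k$, the graph $G(n,p)$ is w.h.p. $k$-connected if $np-\ln n-(k-1)\ln\ln n\to+\infty$. It is w.h.p. not $k$-connected if this quantity tends to $-\infty$.

**Corollary 5.** *In the Hamiltonicity game, Maker has an efficient randomized strategy that wins w.h.p. if $np-\ln n-\ln\ln n\to+\infty$, and Breaker has one if this quantity tends to $-\infty$. For fixed $k$, the same holds in the $k$-vertex-connectivity game with the quantity $np-\ln n-(k-1)\ln\ln n$.*

**Proof.** Apply Lemma 2. For Hamiltonicity, Maker uses the test that accepts when the algorithm of [2] finds a Hamilton cycle. For $k$-connectivity, he uses the test that accepts exactly the $k$-connected graphs. Breaker uses the test that accepts exactly the graphs that are not $k$-connected. In the Hamiltonicity game he takes $k=2$, since every Hamiltonian graph is 2-connected. ∎
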